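# A short proof of the half-time range theorem for the wave operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchment and Kunyansky characterized the traces on $[0,1]\times\mathbb S^{d-1}$ of free waves that start at rest with initial pressure supported in the unit ball. We give a short proof in all dimensions $d\ge2$. It rests on an elementary lower bound for the Macdonald function $K_\nu$, uniform in the order. It does not use the exterior boundary value problem, Kirchhoff's formula, or the range and support theorems for the Radon transform.

## 1. Introduction

### 1.1 The theorem

Let $B$ be the open unit ball in $\mathbb R^d$, $d\ge2$, and let $S=\partial B$. For $f\in C_c^\infty(B)$, let $u$ solve
$$u_{tt}=\Delta u\ \text{ in }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=f,\qquad u_t(0,\cdot)=0,$$
and put $\mathcal Af=u|_{[0,1]\times S}$. The Radon and Laplace transforms are
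$$\mathcal Rf(\omega,p)=\int_{x\cdot\omega=p}f,\qquad \tilde\varphi(s)=\int_{\mathbb R}e^{-st}\varphi(t)\,dt .$$
Functions given for $t\ge0$ are extended by zero to $t<0$.

Fix a real orthonormal basis $\{Y_j\}$ of $L^2(S)$ consisting of homogeneous harmonic polynomials. Throughout, $l$ is the degree of $Y_j$ and $\nu=l+d/2-1$. A subscript $j$ on a function of $\theta\in S$ denotes its coefficient, as in $b_j(t)=\int_Sb(t,\theta)Y_j(\theta)\,d\theta$.

Define a convolution operator $T_l$ by
$$\widetilde{T_l\varphi}(s)=\frac{\tilde\varphi(s)}{m_l(s)},\qquad m_l(s)=2\Big(\frac{s}{2\pi}\Big)^{d/2}K_\nu(s),\qquad \operatorname{Re}s>1. \tag{1}$$
Let $b\in C^\infty([0,1]\times S)$ vanish near $t=0$. Extend it in any way to an element of $C_c^\infty((0,\infty)\times S)$, and set
$$R_j=T_lb_j .$$
Lemma 2 shows that $R_j$ is well defined and smooth, and that its values for $t\le0$ do not depend on the extension.

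**Theorem** (Kuchment–Kunyansky [KK, Theorem 9]). *We have $b=\mathcal Af$ for some $f\in C_c^\infty(B)$ if and only if, for every $j$,*
$$\int_0^1R_j(-p)\,p^n\,dp=0\qquad\text{for }0\le n<l,\ \ l+n\text{ even}, \tag{M}$$
$$R_j^{(n)}(0)=0\qquad\text{for }n\ge0,\ \ l+n\text{ odd}. \tag{S}$$
*In that case $f$ is determined by*
$$\mathcal Rf(\omega,p)=\mathcal Rf(-\omega,-p)=2\sum_jR_j(-p)Y_j(\omega),\qquad 0\le p\le1. \tag{2}$$

Section 4 proves that the $R_j$ are exactly the functions $R_l^{\mathbf m}$ of [KK]. It also lists the misprints in signs and a factor $2$ that are corrected in this statement.

### 1.2 Previous work and what is new

For data on the time interval $[0,2]$, the range was described in [AK, FR, AKQ, AFK], and more recently by symmetry relations in [AAKS1, AAKS2]. Do and Kunyansky [DK] recovered $\mathcal Rf$ from half-time data. The only proof of the half-time theorem that I know is the one in [KK]. It uses:

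1. smooth solvability of the exterior Dirichlet problem for the wave equation, which makes the series (2) smooth and $T_l$ causal;
2. injectivity of the exterior Radon transform (the support theorem);
3. the range theorem for the Radon transform;
4. a computation of the kernel of $T_l$ in four propositions, through Kirchhoff's representation, plane integrals of the Green's function, the Jacobi–Anger formula and a Wronskian identity.

**What is new is a proof that uses none of these four ingredients.** One inequality (Lemma 1) shows that $T_l$ is causal, has a causal inverse, and is bounded uniformly in $l$. This replaces items 1 and 2. It also lets us build $f$ one harmonic at a time, without item 3. Item 4 is replaced by a limit $|x|\to\infty$ (Lemma 3). Sections 2 and 3 contain the whole proof.

The individual devices have classical sources. On the imaginary axis, the bound $|w_l|\ge1$ proved in Lemma 1 for $\nu\ge\frac12$ follows from Nicholson's formula [W, §13.74]. Our proof uses a monotone quantity in the manner of Sonin [Sz, §7.31]. The link between far fields and the Radon transform goes back to Friedlander and to Lax and Phillips [LP]. Turning moment conditions into an entire Fourier transform is the idea behind the Radon range theorem [He, Lu].

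### 1.3 Standard facts

Put $\alpha=(d-1)/2$ and $w_l(z)=\sqrt{2z/\pi}\,e^zK_\nu(z)$, so that
$$m_l(s)=(s/2\pi)^\alpha e^{-s}w_l(s). \tag{3}$$
For $\operatorname{Re}z>0$, Bessel's equation and the usual integral for $K_\nu$ [W, §§3.7, 7.3] read
$$w_l''-2w_l'=\frac{\nu^2-\frac14}{z^2}\,w_l,\qquad
w_l(z)=\int_0^\infty\Big(1+\frac{\tau}{2z}\Big)^{\nu-\frac12}\frac{e^{-\tau}\tau^{\nu-\frac12}}{\Gamma(\nu+\frac12)}\,d\tau . \tag{4}$$
The integral shows that $w_l$ is bounded on $\operatorname{Re}z\ge1$, and that $w_l\to1$ and $w_l'=O(|z|^{-2})$ as $z\to\infty$ there.

For $s>0$, the function on $\mathbb R^d$ with Fourier transform $(s^2+|\xi|^2)^{-1}$ is
$$G_s(x)=(2\pi)^{-d/2}\Big(\frac s{|x|}\Big)^{d/2-1}K_{d/2-1}(s|x|)
=\frac1{2s}\Big(\frac{s}{2\pi|x|}\Big)^{\alpha}e^{-s|x|}w_0(s|x|). \tag{5}$$

Let $X_a$ be the space of smooth functions $\varphi$ on $\mathbb R$ that vanish on $(-\infty,a]$ and satisfy $\|\varphi\|_k:=\|e^{-t}\varphi\|_{H^k(\mathbb R)}<\infty$ for all integers $k\ge0$. We use the two textbook Paley–Wiener theorems.

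- **(PW1)** The Laplace transform maps $X_a$ bijectively onto the set of $\Phi$ such that $s^ke^{as}\Phi(s)$ lies in the Hardy space $\mathcal H^2(\operatorname{Re}s>1)$ for all $k\ge0$. This is [Ru, §19.1 and Theorem 19.2], applied to each derivative.
- **(PW2)** An entire function on $\mathbb C^d$ bounded by $C(1+|\zeta|)^Ne^{a|\operatorname{Im}\zeta|}$ is the Fourier transform of a distribution supported in $|x|\le a$ [Hö, Theorem 7.3.1].

We also use the identity $\hat f(\lambda\omega)=\int e^{-i\lambda p}\,\mathcal Rf(\omega,p)\,dp$, which is Fubini's theorem. In particular, $\mathcal Rf$ determines $f$.

## 2. Three lemmas

**Lemma 1.** *$|w_l(s)|\ge\frac12$ for all $l\ge0$ and $\operatorname{Re}s\ge1$.*

*Proof.* Suppose $c:=\nu^2-\frac14>0$, and put $y(r)=w_l(sr)$ for $r\ge1$. By (4), $r^2y''=2sr^2y'+cy$. Hence
$$\frac{d}{dr}\Big(c|y|^2-r^2|y'|^2\Big)=-\big(2r+4r^2\operatorname{Re}s\big)|y'|^2\le0 .$$
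The differentiated expression tends to $c$ as $r\to\infty$, so it is at least $c$ at $r=1$. Thus $|w_l(s)|\ge1$.

Two orders remain. If $\nu=\frac12$, then $w_l\equiv1$. If $\nu=0$, note that $1+\tau/(2s)$ has positive real part and modulus at most $1+\tau/2$. Therefore $\operatorname{Re}\,(1+\tau/(2s))^{-1/2}\ge(2+\tau)^{-1/2}$. The weight in (4) is a probability density with mean $\frac12$, so Jensen's inequality gives $\operatorname{Re}w_l(s)\ge(5/2)^{-1/2}>\frac12$. ∎

**Lemma 2.** *For each $a\in\mathbb R$, $T_l$ is a bijection from $X_a$ onto $X_{a-1}$, and*
$$\|T_l\varphi\|_k\le C\|\varphi\|_k \tag{6}$$
*with $C$ depending only on $d$. For $\varphi,\psi\in X_0$,*
$$\varphi=\psi\ \text{ on }(-\infty,1]\quad\Longleftrightarrow\quad T_l\varphi=T_l\psi\ \text{ on }(-\infty,0]. \tag{7}$$

*Proof.* By (3) and Lemma 1,
$$\tfrac12(2\pi)^{-\alpha}\le|e^sm_l(s)|\le C_l|s|^\alpha\qquad(\operatorname{Re}s\ge1).$$
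So multiplication and division by $e^sm_l(s)$ both preserve the class in (PW1). The remaining factor $e^s$ in $1/m_l$ is a shift to the left by $1$. This proves bijectivity. The lower bound and Plancherel's theorem on $\operatorname{Re}s=1$ give (6). Finally, (7) holds because $T_l$ is injective on $X_0$ and maps $X_1$ onto $X_0$. ∎

**Lemma 3.** *Let $s>0$, let $q\in C^\infty(\mathbb R^d)$ be supported in $\overline B$, and let $V=G_s*q$. Then*
$$\int_SV(\theta)Y_j(\theta)\,d\theta=\frac{m_l(s)}{2s}\int_{\mathbb R}e^{sp}(\mathcal Rq)_j(p)\,dp .$$

*Proof.* Outside $B$ we have $\Delta V=s^2V$. So for $r\ge1$, the coefficient $V_j(r)=\int_SV(r\theta)Y_j(\theta)\,d\theta$ is a bounded solution of
$$V_j''+\frac{d-1}{r}V_j'-\frac{l(l+d-2)}{r^2}V_j=s^2V_j .$$
The solutions are spanned by $r^{1-d/2}K_\nu(sr)$ and the unbounded function $r^{1-d/2}I_\nu(sr)$. Hence, for some constant $A$,
$$V_j(r)=A\,r^{-\alpha}e^{-sr}w_l(sr).$$
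To find $A$, let $r\to\infty$. We have $|r\theta-x|=r-\theta\cdot x+O(1/r)$ uniformly for $\theta\in S$ and $x\in\overline B$. So by (5), uniformly in $\theta$,
$$r^\alpha e^{sr}V(r\theta)\longrightarrow\frac{(s/2\pi)^\alpha}{2s}\int e^{s\theta\cdot x}q(x)\,dx=\frac{(s/2\pi)^\alpha}{2s}\int e^{sp}\,\mathcal Rq(\theta,p)\,dp .$$
Thus $A$ is the $j$-th coefficient of the right side. Now put $r=1$ and use (3). ∎

## 3. Proof of the theorem

**The basic identity.** Let $f\in C_c^\infty(B)$, and let $g$ be the trace of $u$ on $[0,\infty)\times S$. Since $\hat u(t,\xi)=\cos(t|\xi|)\hat f(\xi)$, all derivatives of $u$ are bounded. By finite speed of propagation, $g$ vanishes near $t=0$. Hence $g_j\in X_0$.

For $s>0$, the Fourier transform of $\tilde u(s,\cdot)$ is $s\hat f(\xi)/(s^2+|\xi|^2)$, so $\tilde u(s,\cdot)=G_s*(sf)$. Lemma 3 gives
$$\tilde g_j(s)=\tfrac12\,m_l(s)\int e^{sp}(\mathcal Rf)_j(p)\,dp .$$
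By analyticity this holds for $\operatorname{Re}s>1$. It says that $T_lg_j(t)=\frac12(\mathcal Rf)_j(-t)$. Applying (7) to $g_j$ and $b_j$, we obtain
$$\mathcal Af=b\quad\Longleftrightarrow\quad(\mathcal Rf)_j(p)=2R_j(-p)\ \text{ for all }j\text{ and all }p\ge0. \tag{8}$$

**Necessity.** Let $b=\mathcal Af$. Then (8) gives (2). Since $\mathcal Rf(-\omega,-p)=\mathcal Rf(\omega,p)$, the smooth function $(\mathcal Rf)_j$ has parity $(-1)^l$. This gives (S).

The moment $\int p^n\mathcal Rf(\omega,p)\,dp=\int(x\cdot\omega)^nf(x)\,dx$ is a polynomial in $\omega$ of degree at most $n$. It is therefore orthogonal to $Y_j$ when $n<l$, that is, $\int_{-1}^1p^n(\mathcal Rf)_j(p)\,dp=0$. When $l+n$ is even the integrand is even, and (M) follows.

**Sufficiency.** Assume (M) and (S). Choose $a\in(0,1)$ such that $b=0$ for $t\le1-a$. By Lemma 2, every $R_j$ vanishes for $t\le-a$. Define
$$F_j(p)=2R_j(-p)\quad(p\ge0),\qquad F_j(p)=(-1)^lF_j(-p)\quad(p<0).$$
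The two one-sided $n$-th derivatives at $0$ differ by the factor $(-1)^{l+n}$, so (S) makes $F_j$ smooth. It is supported in $[-a,a]$. Its moments of order $n<l$ vanish, by (M) if $l+n$ is even and by parity otherwise.

*One harmonic.* The entire function $\hat F_j(\lambda)=\int e^{-i\lambda p}F_j(p)\,dp$ thus has parity $(-1)^l$ and vanishes to order at least $l$ at $0$. Hence
$$\hat F_j(\lambda)=\lambda^l\psi_j(\lambda^2),\qquad \psi_j\text{ entire},\qquad|\psi_j(\lambda^2)|\le C_je^{a|\operatorname{Im}\lambda|}.$$
If $\zeta\in\mathbb C^d$ and $\lambda^2=\zeta\cdot\zeta:=\sum_i\zeta_i^2$, then
$$2(\operatorname{Im}\lambda)^2=|\lambda^2|-\operatorname{Re}\lambda^2\le|\zeta|^2-\operatorname{Re}(\zeta\cdot\zeta)=2|\operatorname{Im}\zeta|^2 .$$
By (PW2), $Y_j(\zeta)\psi_j(\zeta\cdot\zeta)$ is the Fourier transform of a distribution $f^j$ supported in $|x|\le a$. By homogeneity of $Y_j$,
$$\widehat{f^j}(\lambda\omega)=\hat F_j(\lambda)Y_j(\omega)\qquad(\lambda\in\mathbb R,\ \omega\in S). \tag{9}$$
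This decreases rapidly, so $f^j$ is smooth, and $\mathcal Rf^j(\omega,p)=F_j(p)Y_j(\omega)$.

*Summation.* By (9), the $f^j$ are pairwise orthogonal in every $H^k(\mathbb R^d)$. Integrating (9) in polar coordinates, and then using the definition of $F_j$ and (6), we get
$$\|f^j\|_{H^k(\mathbb R^d)}\le C\|F_j\|_{H^{k+d}(\mathbb R)}\le C'\|R_j\|_{k+d}\le C''\|b_j\|_{k+d},$$
with constants independent of $j$. By Parseval's identity on $S$,
$$\sum_j\|b_j\|_{k+d}^2=\int_S\|b(\cdot,\theta)\|_{k+d}^2\,d\theta<\infty .$$
So $f=\sum_jf^j$ converges in every $H^k$, and hence uniformly with all derivatives. Thus $f$ is smooth, is supported in $|x|\le a$, and satisfies $(\mathcal Rf)_j=F_j$ for all $j$. By (8), $\mathcal Af=b$. ∎

## 4. Agreement with the formulation in [KK]

This section is not used above. It checks that we have proved the same theorem. In [KK, Theorem 7] the functions $R_l^{\mathbf m}$ appear in two forms: as coefficients of the Radon transform of an exterior wave, and as convolutions with a kernel built from Hankel functions.

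### 4.1 The exterior wave

**Proposition.** *Let $v$ be a smooth solution of the wave equation on $[0,1]\times\{|x|\ge1\}$ with zero Cauchy data and boundary values $b$. Then*
$$(\mathcal Rv(t,\cdot))_j(p)=R_j(t-p)\qquad(0\le t\le1,\ p\ge1).$$

This is the relation that defines $R_l^{\mathbf m}$ in [KK, Theorem 9].

*Proof.* By finite speed of propagation, $v$ vanishes for small $t$ and for $|x|\ge2$. Extend $v$ smoothly to $[0,1]\times\mathbb R^d$, keeping it zero for small $t$. Then $h=v_{tt}-\Delta v$ vanishes for $|x|\ge1$. Extend $h$ in $t$, by Borel's lemma, to a function in $C_c^\infty((0,\infty)\times\mathbb R^d)$ that still vanishes for $|x|\ge1$. Continue $v$ to all $t>0$ as the solution of $v_{tt}-\Delta v=h$.

By Duhamel's formula, $v$ and all its derivatives are $O(1+t)$. For $s>0$ we have $\tilde v(s,\cdot)=G_s*q$, where $q=\tilde h(s,\cdot)$. The function $\beta(t)=\int_Sv(t,\theta)Y_j(\theta)\,d\theta$ lies in $X_0$ and equals $b_j$ for $t\le1$.

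The function $\rho(t,p)=(\mathcal Rv(t,\cdot))_j(p)$ solves $\rho_{tt}-\rho_{pp}=(\mathcal Rh)_j$ with zero Cauchy data. So for $p\ge1$,
$$\tilde\rho(s,p)=\frac1{2s}\int_{-1}^1e^{-s(p-p')}(\mathcal Rq)_j(p')\,dp'=e^{-sp}\,\frac{\tilde\beta(s)}{m_l(s)},$$
where the second equality is Lemma 3. Thus $\rho(t,p)=T_l\beta(t-p)$. When $t\le1\le p$, this equals $R_j(t-p)$ by (7). ∎

### 4.2 The kernel and the misprints

Let $h_l^d(\lambda)=\lambda^{1-d/2}H^{(1)}_\nu(\lambda)$. The identity $K_\nu(-i\lambda)=\frac\pi2\,i^{\nu+1}H_\nu^{(1)}(\lambda)$ [W, §3.7] gives
$$\frac1{m_l(-i\lambda)}=\frac{2^{d/2}\pi^{d/2-1}(-i)^l}{\lambda^{d-1}h_l^d(\lambda)}\qquad(\lambda>0).$$
This is the Fourier multiplier of [KK], except that $-i^l$ is printed there in place of $(-i)^l$. That constant sign does not affect (M) or (S). For $\lambda\le0$, the multiplier must be read as the boundary value from $\operatorname{Im}\lambda>0$.

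The arXiv version of [KK] also prints $R_j(p)$ for $R_j(-p)$ in (M) and (2), and omits the factor $2$ in (2). The intended reading is clear from [KK] itself. Its Section 3 derives $\mathcal Rf(\omega,p)=2\,\mathcal Rv(1,\omega,p+1)$, and its Section 8 says that the theorem uses $R_j$ on $[-1,0]$.

As a check, take $d=3$ and $f$ radial. Then $b(t)=\frac12(1-t)f(1-t)$ on $[0,1]$ and $m_0(s)=se^{-s}/(2\pi)$. Hence
$$2\,T_0b(-p)=4\pi\int_0^{1-p}b(t)\,dt=2\pi\int_p^1rf(r)\,dr=\mathcal Rf(\omega,p),$$
in agreement with (2).

## References

- [AAKS1] D. Agrawal, G. Ambartsoumian, V. P. Krishnan, N. Singhal, *A simple range characterization for spherical mean transform in odd dimensions and its applications*, arXiv:2310.20702.
- [AAKS2] D. Agrawal, G. Ambartsoumian, V. P. Krishnan, N. Singhal, *A simple range characterization for spherical mean transform in even dimensions*, arXiv:2504.21824.
- [AFK] M. Agranovsky, D. Finch, P. Kuchment, *Range conditions for a spherical mean transform*, Inverse Probl. Imaging 3 (2009), 373–382.
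- [AK] G. Ambartsoumian, P. Kuchment, *A range description for the planar circular Radon transform*, SIAM J. Math. Anal. 38 (2006), 681–692.
- [AKQ] M. Agranovsky, P. Kuchment, E. T. Quinto, *Range descriptions for the spherical mean Radon transform*, J. Funct. Anal. 248 (2007), 344–386.
- [DK] N. Do, L. Kunyansky, *Theoretically exact photoacoustic reconstruction from spatially and temporally reduced data*, Inverse Problems 34 (2018); arXiv:1806.08412.
- [FR] D. Finch, Rakesh, *The range of the spherical mean value operator for functions supported in a ball*, Inverse Problems 22 (2006), 923–938.
- [He] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
- [KK] P. Kuchment, L. Kunyansky, *Half-time range description for the free space wave operator and the spherical means transform*, Inverse Problems (2025); arXiv:2410.14999. Numbering and quoted formulas refer to the arXiv version.
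- [LP] P. D. Lax, R. S. Phillips, *Scattering Theory*, Academic Press, 1967.
- [Lu] D. Ludwig, *The Radon transform on Euclidean space*, Comm. Pure Appl. Math. 19 (1966), 49–81.
- [Ru] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
- [Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
- [W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge Univ. Press, 1944.
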